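\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[sort&compress,numbers]{natbib}

\begin{document}

\begin{center}
{\LARGE \bf Resonant Squark Production with}\\[2mm]
{\LARGE \bf Charged-Current Decays and the Stability of Nuclei}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A sbottom produced through the $R$-parity violating coupling $\lambda''_{123}$ can decay to a
$W$-boson and a stop, giving a resonant $Wjj$ signal. We show that the interactions which make up
this cascade also induce the dinucleon decay $pp\to K^+K^+$, and we determine the largest signal
compatible with it. The complete one-loop amplitude is computed. Its leading term is a
Goldstone--higgsino box which survives when all gauginos are decoupled. The $W$--wino box
normally used for such processes is gauge dependent by itself and power suppressed. We find the
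exact minimum of the product of couplings that controls the amplitude, at given $Wjj$ and dijet
rates, over all narrow sbottom spectra. It is reached by two overlapping resonances. At fixed loop
factor, the dinucleon rate is at least a constant times the seventh power of the $Wjj$ cross
section. A representative completion of the original benchmark for this topology exceeds the
Super-Kamiokande limit by about six orders of magnitude. An optimal spectrum at 1.2~TeV
satisfies the limit and yields about a hundred $Wjj$ events per dijet event.
\end{abstract}

\section{Introduction}

Supersymmetry with baryonic $R$-parity violation allows a single squark to be formed in a
quark--quark collision \cite{RPVreview,early}. The process has been studied with QCD corrections,
with cascade decays, and against LHC data \cite{Plehn,DRS,Desai,Monteux}. An observable rate needs a
sizeable coupling to light quarks, and such couplings also tend to destabilize nuclei. The basic
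question for any signal of this type is how large it can be while nuclei remain stable.

Kilic and Thomas \cite{KT} proposed the cascade
\begin{equation}
u\,s\to\tilde b^*\to W^+\tilde t^*\to W^+jj ,
\label{eq:cascade}
\end{equation}
with production through $\lambda''_{123}$. They gave a parameter point with a large $Wjj$ rate
that satisfied the dijet limits, and they pointed out its charge asymmetry at the LHC. The CDF
excess which motivated their work has disappeared \cite{CDF}. Pair production searches have
excluded their 150~GeV stop and now reach 850~GeV \cite{CMS}. The topology remains open at higher
masses. Its appeal is that $\lambda''_{123}$ involves a valence quark and yet is usually listed with
only a perturbativity bound of order one \cite{RPVreview}.

The closest work on the low energy side is that of Goity and Sher \cite{GS}. They observed that a
$W$--wino box converts two sbottoms into two down quarks, and used it to bound $\lambda''_{113}$
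from neutron--antineutron oscillation. Chang and Keung \cite{CK} found a related graph for stops,
and Calibbi et al.\ \cite{Calibbi} updated both bounds for a wino-like chargino. Loop-induced
dinucleon decay has been estimated dimensionally in particular flavor models \cite{MFV} and for
operators containing heavy quarks \cite{Aitken}. We take the box topology from Goity and Sher. We
know of no earlier complete evaluation of it, and of no application to the
cascade~(\ref{eq:cascade}).

In this paper we replace the single parameter point of ref.~\cite{KT} by the boundary of the
allowed region. The cascade needs three ingredients: the $R$-parity violating coupling, sbottom
mixing and stop mixing. We will show that the leading dinucleon amplitude is proportional to a
product $Q$ of powers of these three, and we will minimize $Q$ exactly at fixed $Wjj$ and dijet
rates. The minimum lies where the two sbottoms interfere, so it cannot be found by multiplying a
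production cross section by a branching fraction.

The next section derives the collider rates and the minimum of $Q$. In section~\ref{sec:NN} we
compute the dinucleon amplitude, obtain the limit on the signal, and give examples. Collider
rates are at leading order throughout. All our numbers are evaluations of the formulae in the
text, and no simulation is used.

\section{Resonant Sbottom Production And Decay}
\label{sec:rates}

We add $\frac12\lambda''_{ijk}U^c_iD^c_jD^c_k$ to the MSSM superpotential and write
$\lambda=\lambda''_{123}$. As in ref.~\cite{KT}, the stop decays to two jets through
$\lambda''_{323}$, which we take small enough to play no other role. Soft masses are flavor
diagonal in the basis where the down Yukawa matrix is diagonal, and trilinear terms are
proportional to the Yukawa matrices. Gluinos and neutralinos then conserve down-type flavor at tree
level. We keep only the top and bottom Yukawa couplings, and take all parameters real except the
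CKM matrix. Signs follow ref.~\cite{Martin}, and $v=246$~GeV.

The sbottom and stop mass matrices in the $(L,R)$ basis are
\begin{equation}
{\cal M}_b^2=\begin{pmatrix}m_L^2&\delta_b\\ \delta_b&m_R^2\end{pmatrix},\qquad
{\cal M}_t^2=\begin{pmatrix}m_{tL}^2&\delta_t\\ \delta_t&m_{tR}^2\end{pmatrix},
\end{equation}
with $\delta_b=m_b(A_b-\mu\tan\beta)$, $\delta_t=m_tX_t=m_t(A_t-\mu\cot\beta)$ and
$m_{tL}^2=m_L^2+m_t^2-m_b^2+m_W^2\cos2\beta$. The sbottom masses are $M\le M'$ and the stop masses
are $m\le m'$, with $M>m+m_W$. The left-handed components of the lighter states are $\cos\theta_b$
and $\cos\theta_t$. The eigenvalue equation for the stop gives
\begin{equation}
|\delta_t|=(m_{tL}^2-m^2)\cot\theta_t .
\label{eq:deltat}
\end{equation}
Since $m_{tL}>m_L\ge M>m$, the cascade requires $\lambda$, $\delta_b$ and $\delta_t$ all to be
nonzero.

We assume that the only open channels at the mass $M$ are $\bar u\bar s$ and $W\tilde t_1$. The first
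couples only to $\tilde b_R$, and in unitary gauge the second couples only to $\tilde b_L$. The
widths of these chiral states are \cite{KT}
\begin{equation}
\Gamma_j=\frac{\lambda^2M}{8\pi},\qquad
\Gamma_W=\frac{\cos^2\theta_t\,M^3f^{3/2}}{8\pi v^2},\qquad
f=1-2\,\frac{m^2+m_W^2}{M^2}+\frac{(m^2-m_W^2)^2}{M^4}.
\label{eq:widths}
\end{equation}
We work in the narrow width limit, in which $\Gamma=\Gamma_j+\Gamma_W$ is much smaller than the
scale on which the phase space and the parton luminosity vary. The $Wjj$ and dijet cross sections
of the lowest resonance, or of both if they are close in mass, can then be written as
\begin{equation}
\sigma_{Wjj}=\sigma_0\,\frac{R_W}{M},\qquad \sigma_{jj}=\sigma_0\,\frac{R_j}{M},\qquad
\sigma_0=\frac{4\pi^2}{3E^2}\,({\cal L}_{us}+{\cal L}_{\bar u\bar s}).
\label{eq:sigma}
\end{equation}
Here $E$ is the collider energy and
${\cal L}_{us}=\int\frac{dy}{y}\,[u(y)\,s(M^2/yE^2)+(u\leftrightarrow s)]$. The dijet cross section
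is the purely resonant part. All dependence on the model is in the reduced rates $R_W$ and $R_j$.
For a single resonance they equal the partial width to $\bar u\bar s$ times the branching fraction.

The combination of couplings that will control dinucleon decay is
\begin{equation}
Q=\Gamma_j\,\Gamma_W^{1/2}\,\epsilon^2,\qquad \epsilon=\frac{|\delta_b|\,M}{M'^2}.
\label{eq:Q}
\end{equation}
It is proportional to $\lambda^2\delta_b^2\cos\theta_t$. The rest of this section finds its
smallest value at given $R_W,R_j>0$. We abbreviate
\begin{equation}
R=R_W+R_j,\qquad \gamma=R\,R_W/R_j .
\end{equation}

\subsubsection*{Overlapping Resonances}

Suppose first that $M'-M$ is small on the same scale as $\Gamma$, with no restriction on their
ratio. Then $\epsilon=|\delta_b|/M$, and the sbottoms must be described by a matrix propagator
\cite{overlap},
\begin{equation}
D(\hat s)=\big(\hat s-{\cal M}_b^2+iM\hat\Gamma\big)^{-1},\qquad
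\hat\Gamma={\rm diag}(\Gamma_W,\Gamma_j).
\end{equation}
Let $\Pi={\rm diag}(0,1)$ and $\rho=\frac M\pi\int d\hat s\,D\,\Pi\,D^\dagger$. The reduced rates are
$R_W=\Gamma_j\Gamma_W\rho_{LL}$ and $R_j=\Gamma_j^2\rho_{RR}$. We integrate the identity
\[
D^{-1}(D\Pi D^\dagger)-(D\Pi D^\dagger)(D^\dagger)^{-1}=\Pi D^\dagger-D\Pi
\]
over $\hat s$ with a symmetric cutoff. The poles of $D$ lie in the lower half plane, so
$\int d\hat s\,D=-i\pi$, and
\begin{equation}
\frac{i}{2M}[{\cal M}_b^2,\rho]+\frac12\{\hat\Gamma,\rho\}=\Pi .
\end{equation}
The trace, the $LL$ entry and the $LR$ entry of this equation are
\begin{gather*}
\Gamma_W\rho_{LL}+\Gamma_j\rho_{RR}=1,\qquad
M\Gamma_W\rho_{LL}=-\delta_b\,{\rm Im}\,\rho_{LR},\\
(m_L^2-m_R^2-iM\Gamma)\,\rho_{LR}=\delta_b\,(\rho_{LL}-\rho_{RR}).
\end{gather*}
Solving them gives
\begin{equation}
R=\Gamma_j,\qquad
\frac1{R_W}=\frac1{\Gamma_j}+\frac1{\Gamma_W}
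+\frac{\Gamma}{\epsilon^2}\left[1+\frac{(m_L^2-m_R^2)^2}{M^2\Gamma^2}\right].
\label{eq:series}
\end{equation}
Production, decay and left-right conversion add like resistances in series. The same algebra is
familiar from transport through two coupled quantum dots \cite{dots}.

The observed rates fix $\Gamma_j=R$. Since $1/R_W-1/R=1/\gamma$, equation~(\ref{eq:series}) requires
$\Gamma_W>\gamma$ and
\begin{equation}
Q\;\ge\;h(\Gamma_W)\equiv\frac{R\,\gamma\,\Gamma_W^{3/2}(R+\Gamma_W)}{\Gamma_W-\gamma},
\label{eq:h}
\end{equation}
with equality exactly when $m_L=m_R$. The function $h$ diverges at both ends of
$(\gamma,\infty)$. Its derivative vanishes when $3\Gamma_W^2+(R-5\gamma)\Gamma_W-3R\gamma=0$, which
has one positive root, $\Gamma_*$. Substituting
$\gamma=\Gamma_*(3\Gamma_*+R)/(5\Gamma_*+3R)$ in $h(\Gamma_*)$, we obtain
\begin{equation}
\boxed{\;Q\ge Q_{\min}=\tfrac12R\,\Gamma_*^{3/2}(3\Gamma_*+R),\qquad
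\Gamma_*=\tfrac16\Big[5\gamma-R+\sqrt{(5\gamma-R)^2+36R\gamma}\Big].\;}
\label{eq:Qmin}
\end{equation}
The optimal spectra are those with
\begin{equation}
m_L=m_R,\qquad \delta_b^2=\tfrac12M^2\,\Gamma_W(3\Gamma_W+\Gamma_j).
\label{eq:optimal}
\end{equation}
Any larger $Q$ is obtained at the same rates by increasing $\epsilon$ and $|m_L^2-m_R^2|$ together,
keeping the last term of (\ref{eq:series}) fixed. In the narrow width limit, (\ref{eq:Qmin}) is
therefore both necessary and sufficient for a triple $(R_W,R_j,Q)$ to occur.

\subsubsection*{An Isolated Resonance}

The remaining case is $M'-M\gg\Gamma$, which is the one considered in ref.~\cite{KT}. It overlaps
with the previous case, so together they cover all narrow spectra. The partial widths of the
lighter sbottom are now $R=\Gamma_j\sin^2\theta_b$ and $\gamma=\Gamma_W\cos^2\theta_b$. With
$\Delta=M(1-M^2/M'^2)$ we have $\epsilon=\Delta\sin\theta_b\cos\theta_b$, and hence
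$Q=R\gamma\Delta^2/\Gamma_W^{1/2}$. On the other hand
$Q_{\min}\le h(2\gamma)=2^{3/2}R\gamma^{3/2}(R+2\gamma)$. It follows that
\begin{equation}
\frac{Q}{Q_{\min}}\ge\frac{\Delta^2}{2^{3/2}(\gamma\Gamma_W)^{1/2}(R+2\gamma)}
\ge\frac{\Delta^2}{2^{5/2}\,\Gamma^2}\gg1 .
\end{equation}
An isolated resonance obeys (\ref{eq:Qmin}), and is always far from saturating it.

\subsubsection*{Two Power Laws}

We can also minimize over the dijet rate. By the above it suffices to consider $m_L=m_R$. Put
$a=\Gamma_W/\Gamma$ and $b=\epsilon^2/(\epsilon^2+\Gamma_j\Gamma_W)$, which range independently
over $(0,1)$. Equation~(\ref{eq:series}) becomes $R_W=ab\,\Gamma_j=(1-a)b\,\Gamma_W$, so that
\begin{equation}
Q=\frac{R_W^{7/2}}{a^2(1-a)^{3/2}\;b^{5/2}(1-b)}
\;\ge\;\frac{7^7}{2400\sqrt{15}}\,R_W^{7/2}\simeq88.6\,R_W^{7/2}.
\label{eq:seven}
\end{equation}
Equality holds at $a=4/7$ and $b=5/7$, where the $W$ mode makes up $20/49$ of all events.

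Suppressing the dijet signal costs more. Replacing $R+\Gamma_W$ by $\Gamma_W$ in (\ref{eq:h}) gives
a function whose minimum is at $\Gamma_W=5\gamma/3$. Using $R\ge R_W$ and $\gamma\ge R_W^2/R_j$,
\begin{equation}
Q\ge\tfrac32\left(\tfrac53\right)^{5/2}R_W^6\,R_j^{-5/2}.
\label{eq:six}
\end{equation}
This bound is approached by $Q_{\min}$ when $R_j\ll R_W$.

\section{Dinucleon Decay And The Largest Allowed Signal}
\label{sec:NN}

The decay $pp\to K^+K^+$ is mediated by
\begin{equation}
{\cal L}_{\rm eff}=C\,{\cal O}^\dagger+{\rm h.c.},\qquad
{\cal O}=\big[\varepsilon_{\alpha\beta\gamma}(u_R^\alpha s_R^\beta)\,d_L^\gamma\big]^2 ,
\end{equation}
where the spinor indices of the two $d_L$ fields are contracted with each other. We compute $C$ at
one loop, at order $\lambda^2V_{td}^2$ and with $V_{tb}=1$. Its overall phase is irrelevant.

Only one class of graphs contributes. Without light Yukawa couplings, the flavors $u_R$ and $s_R$
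flow unchanged from the two $R$-parity violating vertices to the external legs. Each vertex also
emits a line with bottom flavor, which needs two charged-current interactions to become a $d_L$.
Joining the two lines by two charged propagators uses up the one available loop. No gaugino line
can be added, so the $u$ and $s$ leave their vertices as quarks, and the bottom lines start as
squarks. To end as a quark each line must have exactly one chargino vertex. The result is a box
with the two sides
\[
\tilde b\to t\to d,\qquad \tilde b\to\tilde u\to d ,
\]
joined by a chargino $\chi$ and by one of $W^\pm$, $G^\pm$, $H^\pm$. Here $\tilde u$ is any up-type
squark and $G^\pm$ is the Goldstone boson. One corner of the box is the decay vertex of the
cascade~(\ref{eq:cascade}).

\subsubsection*{The One-Loop Amplitude}

The sbottoms carry zero momentum. They can be replaced by the constant fields
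$(\tilde b_L,\tilde b_R)_\gamma=\lambda\,\varepsilon_{\alpha\beta\gamma}u^c_\alpha s^c_\beta\,(\phi_L,\phi_R)$, where
\begin{equation}
(\phi_L,\phi_R)=\frac{(\delta_b,\,-m_L^2)}{M^2M'^2},\qquad m_L^2\phi_L+\delta_b\phi_R=0 .
\label{eq:phi}
\end{equation}
We suppress the factor $\lambda\varepsilon u^cs^c$ below. Let $\tilde U_1$ and $\tilde U_3$ be the
$SU(2)$ partners of $\tilde d_L$ and $\tilde b_L$, and let $m_1$ be the mass of $\tilde U_1$.
Because $\tilde t_L=\tilde U_3+V_{td}\tilde U_1+\dots$, the potential contains the mixing term
$V_{td}^*\tilde U_1^*(m_t^2\tilde U_3+\delta_t\tilde t_R)+{\rm h.c.}$ The vertices needed are
\begin{align}
{\cal L}\supset{}&\bar t\,(p^TP_L+q^TP_R)\chi
+\big(-g\tilde U_1\bar\chi_1+y_tV_{td}^*\tilde t_R\bar\chi_2\big)P_Rd^C
+\frac{ig}{\sqrt2}\,\phi_LW^+_\mu\partial^\mu\tilde U_3^*\nonumber\\
&+\frac{\sqrt2}{v}\sum_{S=G,H}\Big[\eta_Sm_tV_{td}^*\,S^-\bar dP_Rt
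+S^+\big(V_{td}^*j_1^S\tilde U_1^*+j_3^S\tilde U_3^*+j_R^S\tilde t_R^*\big)\Big].
\label{eq:vertices}
\end{align}
Here $\chi_1$ and $\chi_2$ are the Dirac wino and higgsino, with mass term
$-\bar\chi(XP_L+X^TP_R)\chi$. The constants are $\eta_G=1$, $\eta_H=\cot\beta$ and
\begin{equation}
p=\begin{pmatrix}0\\y_t\phi_L\end{pmatrix},\quad
q=\begin{pmatrix}-g\phi_L\\y_b\phi_R\end{pmatrix},\quad
X=\begin{pmatrix}M_2&\sqrt2m_W\sin\beta\\ \sqrt2m_W\cos\beta&\mu\end{pmatrix}.
\end{equation}
The $F$-terms, $D$-terms and trilinear terms give the scalar couplings
\begin{align}
j_1^G&=m_t^2\phi_L,\qquad j_R^G=\delta_t\phi_L,\qquad j_1^H=m_t^2\cot\beta\,\phi_L,\nonumber\\
j_3^G&=(m_t^2-m_b^2+m_W^2\cos2\beta)\phi_L-\delta_b\phi_R=m_{tL}^2\phi_L,\nonumber\\
j_3^H&=(m_t^2\cot\beta+m_b^2\tan\beta-m_W^2\sin2\beta)\phi_L+m_b(A_b\tan\beta+\mu)\phi_R,\nonumber\\
j_R^H&=m_t(A_t\cot\beta+\mu)\phi_L+m_tm_b(\tan\beta+\cot\beta)\phi_R .
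\end{align}
The second form of $j_3^G$ uses (\ref{eq:phi}). Thus the Goldstone source is $\phi_L$ times the
$\tilde U_3$ column of the up-squark mass matrix ${\cal M}_u^2$, as $SU(2)$ invariance requires.

The $W$ vertex in (\ref{eq:vertices}) is proportional to the loop momentum $k^\mu$. The $W$ graph
therefore vanishes in Landau gauge, where $m_G=0$. We use this gauge and write $x=-k^2$. The squark
line is $(x+{\cal M}_u^2)^{-1}$ acting on the source. To first order in $V_{td}$ its components are
$(V_{td}^*u_1^S,u_3^S,u_R^S)$, with
\begin{equation}
\begin{pmatrix}u_3^S\\u_R^S\end{pmatrix}=(x+{\cal M}_t^2)^{-1}\begin{pmatrix}j_3^S\\j_R^S\end{pmatrix},
\qquad u_1^S=\frac{j_1^S-m_t^2u_3^S-\delta_tu_R^S}{x+m_1^2}.
\end{equation}
The numerator of the fermion line is
\[
P_R(k\!\!\!/+m_t)(p^TP_L+q^TP_R)(k\!\!\!/+X)P_R=-(x\,p^T-m_t\,q^TX)P_R .
\]
The four vertices are distinct, so there is no symmetry factor. The Euclidean measure is
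$x\,dx/16\pi^2$. The complete amplitude is then
\begin{equation}
C=-\frac{\lambda^2V_{td}^{*2}\,m_t}{8\pi^2v^2}\sum_{S=G,H}\eta_S\int_0^\infty
\frac{x\,dx\;(x\,p^T-m_tq^TX)}{(x+m_t^2)(x+m_S^2)}\,(x+X^TX)^{-1}
\begin{pmatrix}-g\,u_1^S\\y_t\,u_R^S\end{pmatrix}.
\label{eq:master}
\end{equation}
It is finite, and exact in the left-right and chargino mixings.

Gauge independence provides a check. In an $R_\xi$ gauge the longitudinal field
$W^+_\mu=\partial_\mu\omega^+$ contributes, and its squark vertex is
$-(ig/\sqrt2)\,x\,\phi_L\,\omega^+\tilde U_3^*$. In the Goldstone source write
${\cal M}_u^2=(x+{\cal M}_u^2)-x$. The first piece cancels the squark propagator and drops out,
because $\tilde U_3$ has no chargino vertex with $d$. The second piece is the $W$ vertex with
$G^+\to im_W\omega^+$. The divergence of the quark current gives the same replacement at the quark
vertex, where the contact term vanishes by CKM unitarity. The two graphs therefore differ only in
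their boson propagators, whose sum is
\begin{equation}
\frac{1}{x+\xi m_W^2}+\frac{\xi m_W^2}{x\,(x+\xi m_W^2)}=\frac1x .
\end{equation}
This reproduces (\ref{eq:master}) for every $\xi$. A loop function with a pole at $x=-m_W^2$, as
used in refs.~\cite{GS,Calibbi}, corresponds to keeping only the second term at $\xi=1$.

\subsubsection*{The Leading Term}

With $P(x)=(x+m^2)(x+m'^2)$, the squark line of the Goldstone graph is
\begin{equation}
u_R^G=\frac{x\,\delta_t\,\phi_L}{P(x)},\qquad
u_1^G=\frac{x\,m_t^2\,(x+m_{tR}^2-X_t^2)\,\phi_L}{(x+m_1^2)\,P(x)} .
\end{equation}
At fixed soft parameters and $\phi_L$, we see that $u_R^G$ is of order $v$ and $u_1^G$ is of order
$v^2$. The wino entry of $m_tq$ and the off-diagonal entries of $X$ are of order $v$. Every
Goldstone term containing a wino is therefore suppressed by two powers of $v$ over the superpartner
masses, relative to the pure higgsino term.

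We now specialize to the minimal spectrum, with the gauginos and $H^\pm$ decoupled, where only the
higgsino term remains. By (\ref{eq:phi}),
\[
x\,p_2-m_t\,\mu\,q_2=y_t\phi_L\,(x-r\,m_L^2),\qquad r=\frac{\mu\tan\beta}{\mu\tan\beta-A_b}.
\]
Using $y_t=\sqrt2\,m_t/(v\sin\beta)$ we find
\begin{equation}
|C|=\frac{\lambda^2|V_{td}|^2m_t^3}{4\pi^2v^4\sin^2\beta}\,
\frac{\delta_b^2\,|\delta_t|}{M^4M'^4}\,|I| ,
\label{eq:C}
\end{equation}
where, by partial fractions,
\begin{equation}
I=\int_0^\infty\frac{x\,(x-r\,m_L^2)\,dx}{\prod_i(x+x_i)}
=-\sum_i\frac{x_i\,(x_i+r\,m_L^2)\ln x_i}{\prod_{k\ne i}(x_k-x_i)},\qquad
\{x_i\}=\{m_t^2,\mu^2,m^2,m'^2\}.
\label{eq:I}
\end{equation}

No Majorana mass is needed. To see why, remove the gauginos and neglect $y_b$ at fixed $\delta_b$.
Assign baryon number $-2/3$ to $\tilde b_R$ and the squark doublets, $4/3$ to $\tilde t_R$, and
$\pm1$ to $\tilde H_{u,d}$. The only interaction that violates this assignment is the stop
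trilinear coupling, and it does so by two units. The mixing that opens the $W$ mode is thus itself
the source of $\Delta B=2$.

Inserting (\ref{eq:deltat}), (\ref{eq:widths}) and (\ref{eq:Q}) in (\ref{eq:C}) gives
\begin{equation}
|C|=\kappa\,Q,\qquad
\kappa=\sqrt{\frac{32}{\pi}}\;
\frac{|V_{td}|^2\,m_t^3\,(m_{tL}^2-m^2)\,|I|}{v^3\sin^2\beta\,\sin\theta_t\,f^{3/4}\,M^{17/2}} .
\label{eq:kappa}
\end{equation}
The loop factor $\kappa$ does not depend on $\lambda$. Up to corrections of order $\cos^2\theta_t$
and $\cot^2\beta$ it is fixed by $r$ and the masses $M$, $m_L$, $m$ and $\mu$. It can vanish
accidentally. This happens when $r\,m_L^2$ equals the mean of $x$ with the weight
$x/\prod_i(x+x_i)$. That mean increases strictly with $|\mu|$, so at fixed $r$ and squark masses
there is at most one such value of $|\mu|$. There is none if $r\le0$.

\subsubsection*{The Limit on the Signal}

Exchanging $s_R$ and $d_R$, a symmetry of massless QCD, turns ${\cal O}$ into the operator
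$(u_Rd_Rd_L)^2$. That operator has no one-loop anomalous dimension \cite{BW,Calibbi}, so $C$ does
not run at this order. For the nuclear lifetime we use the estimate of ref.~\cite{Calibbi},
\begin{equation}
\frac1\tau=\frac{9\,\rho_N}{32\pi m_N^2}\,|C|^2\,|\langle KK|{\cal O}|NN\rangle|^2,
\qquad \rho_N=0.25~{\rm fm}^{-3}.
\end{equation}
We also borrow its value $(150~{\rm MeV})^5$ for the matrix element, which is assigned there to the
purely right-handed operator. The Super-Kamiokande limit $\tau>1.7\times10^{32}$~yr \cite{SK} then
gives
\begin{equation}
|C|<C_{\max}\simeq1\times10^{-26}~{\rm GeV}^{-5}.
\label{eq:Cmax}
\end{equation}
This is an order of magnitude estimate, and it may be conservative. Hadronic analyses of the same
search bound the $\Lambda$--$\bar\Lambda$ mixing mass below about $10^{-32}$~GeV \cite{Lambda}.
If the corresponding matrix element is of order $10^{-4}~{\rm GeV}^6$, as found on the lattice for
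neutrons \cite{lattice}, then $C_{\max}\sim10^{-28}~{\rm GeV}^{-5}$. We use the weaker value.

Combining (\ref{eq:Qmin}), (\ref{eq:seven}) and (\ref{eq:kappa}) gives our main result. The two
collider rates must satisfy
\begin{equation}
\boxed{\;Q_{\min}(R_W,R_j)\le\frac{C_{\max}}{\kappa},\qquad\text{and in particular}\qquad
\sigma_{Wjj}\le\frac{\sigma_0}{M}\left(\frac{2400\sqrt{15}}{7^7}\,\frac{C_{\max}}{\kappa}\right)^{2/7}.\;}
\label{eq:main}
\end{equation}
At given $\kappa$ neither bound can be improved. The first is saturated by the
spectra~(\ref{eq:optimal}), and the second by those among them with $\Gamma_W=\frac43\Gamma_j$. A
dijet limit is included by restricting $R_j$ in the first inequality or in (\ref{eq:six}).

Read in reverse, (\ref{eq:main}) says that an observed signal implies a minimum dinucleon rate
proportional to $\kappa^2\sigma_{Wjj}^7$. The high power makes the collider bound insensitive to
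the hadronic input. A factor of 100 in $C_{\max}$ changes it by a factor of 3.7.

\subsubsection*{Examples}

Table~\ref{tab:points} compares three points with nearly the same $R_W$. We take $A_b=0$, so that
$r=1$, together with $|V_{td}|=8.6\times10^{-3}$ and $m_b=2.5$~GeV. The running top mass is 160~GeV
for point A and 150~GeV for points B and C.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
 & A & B & C\\ \hline
$M,\ M'$ (GeV) & 300, 400 & 1200, 1428 & 1187, 1213\\
$m$ (GeV) & 150 & 900 & 900\\
$\cos^2\theta_b$ & 1/4 & 1/2 & 1/2\\
$\cos\theta_t$ & 0.5 & 0.4 & 0.5\\
$\mu$ (TeV) & 1 & 3 & 3\\
$\tan\beta$ & 12.1 & 40 & 4.16\\
$\lambda$ & 0.16 & 0.07 & 0.05\\ \hline
$R_W$ (GeV) & 0.124 & 0.115 & 0.118\\
$R_j$ (GeV) & 0.106 & 0.0020 & 0.0011\\
$Q/Q_{\min}$ & $1.5\times10^4$ & 350 & 1\\
$I$ (GeV$^{-2}$) & $7.0\times10^{-7}$ & $5.1\times10^{-8}$ & $6.8\times10^{-8}$\\
$|C|$ (GeV$^{-5}$) & $1.4\times10^{-23}$ & $1.9\times10^{-27}$ & $2.6\times10^{-29}$\\
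largest $\lambda$ allowed by (\ref{eq:Cmax}) & 0.004 & 0.16 & 1
\end{tabular}
\caption{Three realizations of the cascade. For A and B the rates refer to the lighter sbottom.
For C they refer to both, with the widths evaluated at 1200~GeV.}
\label{tab:points}
\end{table}

Point A is the benchmark of ref.~\cite{KT}, completed by our choices of $M'$, $\mu$ and $A_b$, which
were left open there. It gives a nuclear lifetime of about $10^{26}$~yr. The resulting bound,
$\lambda\lesssim4\times10^{-3}$, is two orders of magnitude stronger than the dijet bound quoted in
that paper. The integral $I$ vanishes near $\mu=0.38$~TeV, but using this zero to rescue the point
requires tuning $\mu$ to better than one part in $10^3$.

Points B and C have a stop above the present pair production limit, and essentially equal $Wjj$
cross sections at 1.2~TeV. Point B has an isolated resonance and lies between the two estimates of
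$C_{\max}$, so the constraint remains relevant at LHC masses. Point C satisfies (\ref{eq:optimal}),
with $\Gamma_j=0.119$~GeV, $\Gamma_W=21.2$~GeV and $\epsilon=26.0$~GeV. Its dinucleon rate is about
5000 times smaller than that of B, and it passes both estimates. It has $R_W/R_j\simeq110$, compared
with about one for the original benchmark. For these masses
$\kappa\simeq7\times10^{-32}~{\rm GeV}^{-17/2}$, and (\ref{eq:main}) gives $R_W\lesssim8$~GeV.

\subsubsection*{Further Signatures and Other Couplings}

The optimal spectra keep the distinguishing features identified in ref.~\cite{KT}.
Equation~(\ref{eq:series}) is the same for squarks and anti-squarks, so the ratio of $W^+$ to $W^-$
events is ${\cal L}_{us}/{\cal L}_{\bar u\bar s}$ regardless of the interference. At point C the
sbottom splitting is below $m_Z$ and the stops are not resonantly produced, so there is no resonant
$Zjj$ or $hjj$ signal. The line shape is different, however. It is proportional to $|D_{LR}|^2$,
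whose tails fall as $(\hat s-M^2)^{-4}$. For $m_L=m_R$ it has two peaks when
$2\epsilon^2>\Gamma_W^2+\Gamma_j^2$.

Replacing $\lambda''_{123}$ by $\lambda''_{113}$ and $s_R$ by $d_R$, equation~(\ref{eq:master})
becomes the complete one-loop Goity--Sher amplitude for neutron--antineutron oscillation. The
higgsino term should therefore be included in bounds on that coupling as well. If the sbottom is
produced through $\lambda''_{213}$ or $\lambda''_{223}$, section~\ref{sec:rates} applies with the
appropriate luminosities. The box then produces two charm quarks and cannot mediate nuclear decay
at this order, so our limit is avoided at the price of a charm quark in the initial state. The
slepton version of the topology conserves baryon number and is unaffected.

\section{Conclusions}

We have shown that resonant sbottom production through $\lambda''_{123}$ with a charged-current
decay is tied to dinucleon decay. The connection is a Goldstone--higgsino box that needs neither
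Majorana gauginos nor flavor violation beyond the CKM matrix. We computed the complete one-loop
amplitude, found the exact minimum of the relevant product of couplings at fixed collider rates,
and obtained the largest allowed $Wjj$ cross section. The optimum is a pair of sbottoms split by
about their width. Such spectra give a dominant $Wjj$ signal at TeV masses with a small dinucleon
rate.

The numerical limits depend on an estimated hadronic matrix element, and they weaken near the zero
of $I$. They also assume no cancellation against other contributions, such as gluino exchange with
flavor violating squark masses, whether present at tree level or induced by loops. Our examples are
simplified spectra. We have not imposed the Higgs mass on them or confronted them with direct $Wjj$
searches, which would require a simulation. Such a search, together with a calculation of the
$pp\to K^+K^+$ matrix element, would test both sides of (\ref{eq:main}).

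\end{document}
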